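\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\spc}{\mathrm{sp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\smat}[1]{\begin{psmallmatrix}#1\end{psmallmatrix}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Rational points on two modular curves of level $49$ via a Frey curve}
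\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Arango-Pi\~neros and Zureick-Brown proved that the non-cuspidal rational
  points of the genus $9$ modular curves $X_{\ns}^{\sharp}(49)$ and
  $X_{\spc}^{\sharp}(49)$ all have $j$-invariant $0$. We give a short proof
  that can be checked by hand. A rational point leads to an equation
  $F(x,y)=w^7$ or $F(x,y)=7w^7$, for a single cubic form $F$. Earlier proofs
  need the solutions of the first equation, found by level lowering and
  Chabauty's method. We show that this equation never arises, because of a
  local obstruction at $7$. A nontrivial solution of the second gives an
  elliptic curve with a point of order $7$ whose discriminant is a seventh
  power, and hence a non-cuspidal rational point of $X_0(49)$, which is
  impossible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

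\section{Introduction}

For a non-CM elliptic curve over $\Q$, the image of the $\ell$-adic Galois
representation is an open subgroup of $\GL_2(\Z_\ell)$ \cite{Ser72}, and
listing these subgroups is part of Mazur's Program~B \cite{Maz77a}. For
$\ell=7$, Rouse, Sutherland and Zureick-Brown \cite[Theorem 1.6]{RSZB} reduced
the problem to three modular curves. Furio and Lombardo
\cite[Theorem 1.4]{FL} settled one of them, $X_{\ns}^{+}(49)$. The other two
are $X_{\ns}^{\sharp}(49)$ and $X_{\spc}^{\sharp}(49)$, with LMFDB labels
\texttt{49.147.9.a.1} and \texttt{49.196.9.a.1}. Arango-Pi\~neros and
Zureick-Brown \cite{AZB} showed that these have no non-cuspidal rational
points other than CM points, which finished the classification. This note
gives a simpler proof of their two theorems.

\begin{remark}
  Another route passes through a twist of the Klein quartic whose Jacobian
  has rank $3$ \cite[Conjecture 1.6]{FL}. It was taken by Nguyen \cite{Ngu}
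  and announced by Karabiyik (see \cite[Remark 1.1]{AZB}). Both add quadratic
  Chabauty over a field of degree $21$ to the computations of \cite{FL}.
\end{remark}

\subsection*{The Diophantine statement}
Put
\[
  F(x,y)=x^3-4x^2y+3xy^2+y^3,\qquad
  F_{\ns}(x,y)=F(x-5y,-2y)=x^3-7x^2y+7xy^2+7y^3 .
\]

\begin{mainthm}[{\cite[Theorem 1]{AZB}}]\label{thm:equations}
  Table~\ref{tab:solutions} lists all integer solutions with $\gcd(x,y)=1$ of
  the three equations in its first column.
\end{mainthm}

\begin{table}[ht]
  \centering
  \begin{tabular}{ll}
    \toprule
    equation & $(x,y,w)$\\
    \midrule
    $F(x,y)=7w^7$ & $\pm(1,-1,1),\ \pm(5,2,-1),\ \pm(4,3,1)$\\
    $F_{\ns}(x,y)=7w^7$ & $\pm(0,1,1)$\\
    $F_{\ns}(x,y)=56w^7$ & $\pm(7,1,1),\ \pm(7,3,-1)$\\
    \bottomrule
  \end{tabular}
  \medskip
  \caption{The solutions in Theorem~\ref{thm:equations}.}
  \label{tab:solutions}
\end{table}

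\begin{mainthm}[{\cite[Theorem 2]{AZB}}]\label{thm:curves}
  If $P$ is a rational point of $X_{\ns}^{\sharp}(49)$ or of
  $X_{\spc}^{\sharp}(49)$, then $P$ is a cusp or $j(P)=0$.
\end{mainthm}

\subsection*{Summary of the proofs}
A rational point of either curve lies over a point $(x:y)$ of a genus zero
curve of level $7$. We then proceed in four steps.

\begin{enumerate}[leftmargin=*,itemsep=0.4em]
\item \textbf{The primes $p\ne7$ (Section~\ref{sec:tate}).} The Tate curve
  shows that $F(x,y)$ is $w^7$ or $7w^7$. This step follows \cite{FL} and
  \cite{AZB}, except that one identity between modular functions replaces the
  study of an integral model in \cite[Lemma 2.5]{AZB}.
\item \textbf{The prime $7$ (Section~\ref{sec:seven}).} The action of inertia
  at $7$ forces $7\mid F(x,y)$ on \emph{both} curves. This is the main saving.
  For the split curve, \cite{AZB} has to solve $F(x,y)=w^7$. It does so with a
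  Thue solver and \cite[Theorem 3.5(1)]{FL}, whose proof uses modularity,
  level lowering, and descent, sieving and Chabauty's method on curves of
  genus $3$. We need none of these.
\item \textbf{A Frey curve (Section~\ref{sec:frey}).} After a linear
  substitution, $F/7$ is the only factor in the discriminant of the universal
  elliptic curve over $X_1(7)$ that is not already a seventh power. So a
  nontrivial solution of $F(x,y)=7w^7$ gives a curve whose $7$-torsion has
  too little ramification to be a non-split extension. This replaces the
  Kummer descent and the twists of the Fermat and Klein curves in
  \cite[Sections 3--5]{AZB}.
\item \textbf{Four points (Section~\ref{sec:four}).} Four points with
  $j\neq0$ remain, and Frobenius at $2$ or $3$ excludes each of them. CM
  points need no separate treatment.
\end{enumerate}

We use standard facts on Tate curves, formal groups and class field theory,
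and published formulas for four genus zero modular curves of level $7$. Beyond
these, the proof has two classical inputs.
\begin{enumerate}[(A)]
\item The field $\Q(\zeta_7)$ has class number one.
\item No elliptic curve over $\Q$ has a rational cyclic isogeny of degree
  $49$. Indeed, $X_0(49)$ is an elliptic curve with exactly two rational
  points, both cusps \cite{Lig}.
\end{enumerate}
Fact (B) comes from a $2$-descent over $\Q$; see \cite[Section 3.1]{Elk}. It
plays the part that Fermat's Last Theorem for exponent $7$ plays in \cite{AZB}.

\subsection*{Notation}
The valuation $v_p$ on $\overline{\Q}_p$ has $v_p(p)=1$. We fix embeddings
$\overline\Q\subset\overline\Q_p$ and write $I_p\subset\Gal_{\Q_p}$ for the
inertia group. A bar denotes the reduction modulo $7$ of a matrix. If
$v_p(j(E))<0$, then $E$ is a quadratic twist over $\Q_p$ of a Tate curve $E_q$
with $v_p(q)=-v_p(j(E))$. The twist is unramified when $E$ has multiplicative
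reduction, and $E_q[n]$ has the basis $\zeta_n,q^{1/n}$
\cite[Chapter V]{Sil}.

\section{The equations}

\subsection{The models}
Let $f(t)=F(t,1)$, an irreducible cubic. By \cite[Section 1.4]{Zyw}, the curves
$X_{\spc}^{+}(7)$ and $X_{\ns}^{+}(7)$ are projective lines over $\Q$ with
$j$-maps $j_{\spc}=tH_{\spc}^3/f^7$ and $j_{\ns}=H_{\ns}^3/f^7$, where
\begin{align*}
  H_{\spc}&=(t+1)(t^2-5t+1)(t^2-5t+8)(t^4-5t^3+8t^2-7t+7),\\
  H_{\ns}&=(2t-5)(t^2-5t+8)(2t^2-3t+2)(5t^2-18t+12).
\end{align*}
On $X_{\ns}^{+}(7)$ we have written Zywina's coordinate as $5-2t$, so that the
two denominators agree.

\begin{lemma}\label{lem:forms}
  Let $t=(x:y)\in\PP^1(\Q)$, with $x,y$ coprime integers.
  \begin{enumerate}
  \item If $p\ne7$ and $m=v_p(F(x,y))>0$, then $v_p(f(t))=m$ and
    $v_p(j_{\spc}(t))=v_p(j_{\ns}(t))=-7m$.
  \item $v_7(F(x,y))$ is $1$ if $7\mid x+y$, and $0$ otherwise.
  \item If $7\nmid x+y$, then in $\PP^1(\F_7)$ the value $j_{\ns}(t)$ reduces
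    to $-1$, and $j_{\spc}(t)$ does not.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Since $F\equiv x^3 \pmod y$, we have $p\nmid y$, so $v_p(f(t))=m$. The
  values of $f$ at $-1,0,1,2$ are $-7,1,1,-1$, so $t+1$, $t$, $t-1$ and $t-2$
  are $p$-adic units. The following polynomial congruences modulo $f$ then
  show that every factor of $H_{\spc}$ and $H_{\ns}$ is a $p$-adic unit:
  \begin{gather*}
    (t+1)(t^2-5t+1)\equiv-7t,\qquad (t+1)(t^2-5t+8)\equiv7,\\
    t^4-5t^3+8t^2-7t+7\equiv t^2-5t+8,\\
    (2t-5)(2t^2-3t+2)\equiv(t^2-1)(5t^2-18t+12)\equiv7(t-2).
  \end{gather*}

  (2) With $s=x+y$, we have $F(x,y)=s^3-7s^2y+14sy^2-7y^3$.

  (3) Modulo $7$ we have $f\equiv(t+1)^3$, $H_{\ns}\equiv-(t+1)^7$ and
  $H_{\spc}\equiv t^2(t+1)^7$, with no drop in degree. So away from
  $t\equiv-1$, the map $j_{\ns}$ reduces to $-1$ and $j_{\spc}$ reduces to
  $t^7$, which is the identity on $\PP^1(\F_7)$.
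\end{proof}

The curve $X_0(7)$ classifies pairs $(E,L)$ with $L$ a line in $E[7]$. It has
a classical coordinate $h$ over $\Q$ with
\begin{equation}\label{eq:fricke}
  j=\Bigl(h+13+\frac{49}{h}\Bigr)(h^2+5h+1)^3,\qquad
  h(E_q,\mu_7)=49q\prod_{n\ge1}\Bigl(\frac{1-q^{7n}}{1-q^n}\Bigr)^4;
\end{equation}
see \cite[Section 4]{Elk}, where the coordinate is $49/h$. The curve
$X_{\spc}^{+}(7)$ classifies elliptic curves with an unordered pair
$\{L_1,L_2\}$ of distinct lines in $E[7]$. Put $h_i=h(E,L_i)$.

\begin{lemma}\label{lem:unit}
  On $X_{\spc}^{+}(7)$ we have $h_1h_2=49/f(t)^2$.
\end{lemma}
\begin{proof}
  The product $h_1h_2$ is a function on $X_{\spc}^{+}(7)$ defined over $\Q$.
  By \eqref{eq:fricke} it is a unit on the complement $\Spec\Q[t,1/f]$ of the
  cusps. So it equals $cf^n$, with $c\in\Q^\times$ and $n\in\Z$. As
  $t\to\infty$ we have $j\sim t^7$, so for each $i$ either $h_i\sim49t^{-7}$
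  or $h_i^7\sim t^7$. Hence $3n\in\{-14,-6,2\}$. Thus $n=-2$, each
  alternative occurs once, and $c^7=49^7$.
\end{proof}

\subsection{The groups}
Consider the following subspaces of $M_2(\F_7)$:
\[
  \mathfrak c_{\spc}=\bigl\{\smat{a&0\\0&d}\bigr\},\quad
  V_{\spc}=\bigl\{\smat{a&b\\c&a}\bigr\},\qquad
  \mathfrak c_{\ns}=\bigl\{\smat{a&3b\\b&a}\bigr\},\quad
  V_{\ns}=\bigl\{\smat{a&3b\\-b&d}\bigr\}.
\]
We fix $\bullet\in\{\spc,\ns\}$ and usually omit it. Let
$C=\mathfrak c^\times$ be the Cartan subgroup and $C^+$ its normalizer in
$\GL_2(\F_7)$. The exponent of $C$ divides $48$. The elements of
$C^+\setminus C$ have trace zero, so their squares are scalar and their orders
divide $12$. By definition, $X_\bullet^\sharp(49)$ is the modular curve of a
subgroup $G\subset\GL_2(\Z/49)$ whose image modulo $7$ is $C^+$ and whose
intersection with the kernel of reduction is $I+7V$
\cite[Definition 2.7]{FL}.

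\begin{lemma}\label{lem:groups}\leavevmode
  \begin{enumerate}
  \item If $V$ contains a nilpotent $N\ne0$, then $\bullet=\spc$ and the
    image of $N$ is a coordinate axis.
  \item If $B\in V$ commutes with a non-scalar element of $C$, then $B$ is
    scalar.
  \item Let $g\in G$ with $\bar g$ non-scalar. If $\bar g\in C$, and in
    particular if $\tr\bar g\neq0$, then $g^{48}$ is scalar.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The conditions $\tr N=\det N=0$ read $a=bc=0$ in $V_{\spc}$. In
  $V_{\ns}$ they read $d=-a$ and $a^2=3b^2$, and $3$ is not a square modulo
  $7$. (2) The centralizer of a non-scalar element of $C$ is $\mathfrak c$,
  and $\mathfrak c\cap V=\F_7I$. (3) We have $g^{48}=I+7B$, where $B\in V$
  commutes with $\bar g$; apply (2).
\end{proof}

Let $P$ be a non-cuspidal rational point of $X_\bullet^\sharp(49)$. It is
represented by an elliptic curve $E/\Q$ and a basis of $E[49]$ in which the
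Galois representation $\rho$ takes values in $G$ \cite[Section 2.3]{RSZB}.
This holds for $j=0$ and $1728$ too. Indeed, on any curve $E/\Q$ with
invariant $j(P)$, the level structures representing $P$ form a torsor under a
quotient $\mu_d$ of $\Aut(E_{\overline\Q})=\mu_n$. The map
$H^1(\Q,\mu_n)\to H^1(\Q,\mu_d)$ is onto by Kummer theory, so this torsor is
trivial for some twist of $E$.

For the rest of this section we fix $P$, $E$ and $\rho$. Let $t=(x:y)$ be the
image of $P$ in $X_\bullet^+(7)$, with $x,y$ coprime integers, and let
$j=j(E)=j_\bullet(t)$. In the split case $L_1$ and $L_2$ are the coordinate
axes of $E[7]$.

\subsection{Primes of potentially multiplicative reduction}\label{sec:tate}

\begin{proposition}\label{prop:away}
  For every prime $p\ne7$, the valuation $m=v_p(F(x,y))$ is divisible by $7$.
\end{proposition}
\begin{proof}
  Suppose that $7\nmid m$. By Lemma~\ref{lem:forms}(1), $E$ is a quadratic
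  twist over $\Q_p$ of $E_q$, with $v_p(q)=-v_p(j)=7m$. Choose $\tau\in I_p$
  with $\tau(p^{1/49})=\zeta_{49}p^{1/49}$. It fixes $\zeta_{49}$ and
  multiplies $q^{1/49}$ by $\zeta_{49}^{7m}$. So $\rho(\tau^2)=I+14mN$, where
  $N\in M_2(\F_7)$ is nilpotent with image the line $\mu_7$. Then $N\in V$.
  By Lemma~\ref{lem:groups}(1) we are in the split case, with $L_1=\mu_7$,
  say. Now \eqref{eq:fricke} gives $v_p(h_1)=7m$, and Lemma~\ref{lem:unit}
  gives $v_p(h_2)=-9m$. Substituting $h_2$ in \eqref{eq:fricke} yields
  $v_p(j)=-63m$, a contradiction.
\end{proof}

\subsection{The prime \texorpdfstring{$7$}{7}}\label{sec:seven}

\begin{proposition}\label{prop:seven}
  We have $v_7(F(x,y))=1$.
\end{proposition}
\begin{proof}
  Write $v=v_7$. By Lemma~\ref{lem:forms}(2), we may assume that
  $7\nmid x+y$ and seek a contradiction. The only supersingular $j$-invariant
  in characteristic $7$ is $1728=-1$. So by Lemma~\ref{lem:forms}(3), the
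  reduction of $E$ at $7$ is potentially ordinary or potentially
  multiplicative in the split case, and potentially supersingular in the
  non-split case.

  \smallskip
  \emph{The split case.} We first show that no element of $\Gal_{\Q_7}$ swaps
  $L_1$ and $L_2$. If one did, then $v(h_1)=v(h_2)=1-v(f(t))$ by
  Lemma~\ref{lem:unit}. When $v(t)\ge0$ this says $v(h_1)=1$, and
  \eqref{eq:fricke} shows that $j$ reduces to $13=-1$, which is excluded. When
  $v(t)=-n<0$ it says $v(h_1)=1+3n$, and \eqref{eq:fricke} gives $v(j)=1-3n$,
  whereas $v(j_{\spc}(t))=-7n$.

  Hence $\bar\rho(I_7)\subset C$. Choose $\tau\in I_7$ with
  $\tau(\zeta_{49})=\zeta_{49}^3$, and put $g=\rho(\tau)$. Then $\det g=3$ is
  not a square modulo $7$, so $\bar g$ is not scalar. By
  Lemma~\ref{lem:groups}(3), $g^{48}$ is scalar. Over $\Q_7(7^{1/12})$ the
  curve $E$ has ordinary or multiplicative reduction, so the inertia group of
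  that field acts trivially on a cyclic quotient of $E[49]$ of order $49$.
  This group contains $\tau^{48}$, so the scalar is $1$. Taking determinants
  gives $3^{48}\equiv1\pmod{49}$. But $3^{48}\equiv3^6\equiv43\pmod{49}$.

  \smallskip
  \emph{The non-split case.} Since $v(j)=0$, the discriminant of $E$ has
  valuation divisible by $3$. So $E$ has a model over $\Q_7(7^{1/4})$ with
  good supersingular reduction. Its formal group, with parameter $z$, has
  height $2$ and contains $E[49]$. Put
  \[
    K=\Q_7(\sqrt{-1},\,7^{1/4},\,E[7]),\qquad M=K(E[49]).
  \]
  The extension $K/\Q_7$ is Galois of exponent dividing $48$. So it is tame,
  and its inertia group is cyclic of order $e\mid48$. The extension $M/K$ is
  abelian, since $\rho$ embeds its group in $I+7V$.

  The points of $E[7]$ at which $v(z)$ exceeds a given bound form a subgroup.
  So between $(1,1)$ and $(49,0)$, the Newton polygon of $[7](z)$ can only
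  have a vertex $(7,r)$, with $r\in\{\frac14,\frac12,\frac34\}$. That would
  give points of $E[7]$ with $v(z)=r/42\notin\frac1{48}\Z$, which is
  impossible. Hence $v(z)=1/48$ at every point of order $7$, and $e=48$.

  Let $Q$ be a point of order $49$. Then $z(7Q)$ is a uniformizer of $K$, so
  the Weierstrass polynomial of $[7](z)-z(7Q)$ is Eisenstein of degree $49$.
  Thus $K(Q)/K$ is totally ramified of degree $49$, with uniformizer $z(Q)$.
  For $1\neq s\in\Gal(K(Q)/K)$ the point $sQ-Q$ has order $7$, so
  \[
    v\bigl(z(sQ)-z(Q)\bigr)=v\bigl(z(sQ-Q)\bigr)=\tfrac1{48}=49\,v(z(Q)).
  \]
  So $K(Q)/K$ has a single ramification jump, at $48$, in the lower and hence
  also the upper numbering.

  The reciprocity map sends $U^n=1+\mathfrak m_K^n$ onto the $n$th upper
  ramification group of any finite abelian extension of $K$
  \cite[Chapter XV, \S2]{Ser79}. Therefore $U^{49}$ fixes every $Q$ and acts
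  trivially on $M$, while the image $Z$ of $U^{48}=1+7\OO_K$ in
  $\Gal(M/K)\subset I+7V$ has order at least $49$. The group $I_7$ acts
  trivially on $U^{48}/U^{49}$, which $1+7u\mapsto u$ identifies with the
  residue field. Since the reciprocity map is Galois equivariant, $Z$ commutes
  with $\rho(I_7)$.

  Finally, let $\tau\in I_7$ have order $48$ on $K$. Since $\tau^{12}$ fixes
  $\sqrt{-1}$ and $7^{1/4}$, we have $\bar\rho(\tau)^{12}\ne I$. So
  $\bar\rho(\tau)$ is a non-scalar element of $C$. By
  Lemma~\ref{lem:groups}(2), $Z\subset I+7\F_7I$ has order at most $7$, a
  contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:equations}}\label{sec:frey}

\begin{proposition}\label{prop:frey}
  Let $a,b,w$ be integers with $\gcd(a,b)=1$, $7\nmid w$ and
  \[
    a^3-8a^2b+5ab^2+b^3=w^7 .
  \]
  Then $ab(a-b)=0$.
\end{proposition}
\begin{proof}
  Suppose not, and consider
  \[
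    A\colon\ Y^2+(b^2+ab-a^2)XY+a^2b^3(b-a)Y=X^3+a^2b(b-a)X^2 .
  \]
  This is the Tate normal form for $X_1(7)$ with parameter $a/b$; see
  \cite[Table 3]{Kub}, or \cite[Section 3.4]{Sad} for this integral model.
  The point $T=(0,0)$ has order $7$, and the discriminant is
  \[
    \Delta=a^7b^7(a-b)^7(a^3-8a^2b+5ab^2+b^3)=\bigl(ab(a-b)w\bigr)^7\ne0 .
  \]

  \emph{Step 1: the model has good or multiplicative reduction at every prime
  $p$.} If $p\mid ab(a-b)$, it reduces to $Y^2+cXY=X^3$ with $c\neq0$, which
  has a node. Otherwise $T$ reduces to a nonsingular point of order $7$. A
  cusp would then force $p=7$, but in that case $p\nmid\Delta$.

  \emph{Step 2: $A[7]$ is unramified at every $p\ne7$.} This is clear at good
  primes. At a bad prime, $A$ is an unramified twist of a Tate curve with
  $v_p(q)=v_p(\Delta)\equiv0\pmod7$, and $\Q_p(\zeta_7,q^{1/7})$ is
  unramified over $\Q_p$.

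  \emph{Step 3: $\Gal_{\Q_7}$ preserves a line other than $\langle T\rangle$.}
  By Step~1, the formal group of $A$ over $\Z_7$ has finite height. Its
  $7$-torsion is therefore a nonzero $\Gal_{\Q_7}$-stable subgroup of $A[7]$.
  It does not contain $T$, whose coordinates are integral.

  \emph{Step 4: $\Gal_{\Q}$ preserves a line other than $\langle T\rangle$.}
  By the Weil pairing, the group $\Gamma=\Gal(\Q(A[7])/\Q(\zeta_7))$ acts by
  matrices $\smat{1&*\\0&1}$ in a basis beginning with $T$. So $\Gamma$ is
  abelian, and a nontrivial element of $\Gamma$ preserves no line other than
  $\langle T\rangle$. By Steps~2 and~3, all inertia subgroups of $\Gamma$ are
  trivial, and $\Gamma=1$ by (A). Thus $\Gal_\Q$ acts on $A[7]$ through a
  group of order $6$, and $\langle T\rangle$ has a stable complement $L$.

  The dual of $A\to A/\langle T\rangle$, followed by $A\to A/L$, is now a
  cyclic isogeny of degree $49$ over $\Q$. This contradicts (B).
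\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equations}]
  Let $F(x,y)=7w^7$. By Lemma~\ref{lem:forms}(2), $7\mid x+y$ and $7\nmid w$.
  Put $a=(x+y)/7$ and $b=3a-y$. Then $(x,y)=(4a+b,3a-b)$, so $\gcd(a,b)=1$,
  and
  \[
    F(4a+b,\,3a-b)=7\,(a^3-8a^2b+5ab^2+b^3).
  \]
  By Proposition~\ref{prop:frey}, $\pm(a,b)$ is $(0,1)$, $(1,1)$ or $(1,0)$.
  These give the first row of Table~\ref{tab:solutions}.

  Now let $F_{\ns}(x,y)=kw^7$ with $k\in\{7,56\}$. Write
  $(x-5y,-2y)=d\,(x',y')$ with $x',y'$ coprime and $d\in\{1,2\}$. Then
  $d^3F(x',y')=kw^7$. Since $F$ is odd on coprime pairs, $w$ is odd, $k=7d^3$
  and $F(x',y')=7w^7$. By the first row, $x/y=5-2x'/y'$ is $7$, $0$ or $7/3$.
  The values $F_{\ns}(7,1)=56$, $F_{\ns}(0,1)=7$ and $F_{\ns}(7,3)=-56$ give
  the other two rows.
\end{proof}

\section{Proof of Theorem~\ref{thm:curves}}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
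  Let $P$ be a non-cuspidal rational point with $j(P)\ne0$, and let $E$,
  $\rho$ and $t=(x:y)$ be as in Section~2. Propositions~\ref{prop:away}
  and~\ref{prop:seven} give $F(x,y)=7w^7$ for an integer $w$. So
  $t\in\{-1,\,5/2,\,4/3\}$ by Theorem~\ref{thm:equations}.

  \smallskip
  \emph{The split case.} Since $j_{\spc}(-1)=0$, we have $t=5/2$ or $4/3$.
  Let $p\in\{2,3\}$ be the denominator of $t$. Then $v_p(j)=-7$. By the Tate
  parametrization, a Frobenius element at $p$ acts on $E[49]$ by a matrix $g$
  conjugate to $\pm\smat{p&*\\0&1}$. As $p\not\equiv\pm1\pmod7$, the matrix
  $\bar g$ is non-scalar and has nonzero trace. Lemma~\ref{lem:groups}(3)
  gives $p^{48}\equiv1\pmod{49}$. But $2^{48}\equiv2^6\equiv15$ and
  $3^{48}\equiv3^6\equiv43\pmod{49}$.

  \smallskip
  \emph{The non-split case.} Since $j_{\ns}(5/2)=0$, the invariant $j$ is
  $j_{\ns}(-1)=10^3\cdot7^5$ or $j_{\ns}(4/3)=2^{15}\cdot7^5$. In both cases
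  $j$ and $j-1728$ are $3$-adic units, so a quadratic twist of $E$ has good
  reduction at $3$. The reduction is ordinary because $3\nmid j$, so its trace
  of Frobenius is $\pm1$ or $\pm2$ by Hasse's bound. For a suitable sign,
  $g=\pm\rho(\Frob_3)$ therefore has determinant $3$ and trace $1$ or $2$. Its
  reduction is non-scalar, since $3$ is not a square modulo $7$. By
  Lemma~\ref{lem:groups}(3), $g^{48}$ is scalar. On the other hand, squaring
  the Cayley--Hamilton relation twice gives
  \[
    \begin{aligned}
      g^2&=g-3, & g^4&=-5g+6, & g^8&=-35g-39 &&\text{if }\tr g=1,\\
      g^2&=2g-3,\quad & g^4&=-4g-3,\quad & g^8&=56g-39\quad &&\text{if }\tr g=2.
    \end{aligned}
  \]
  So $g^8=-39(I+7cg)$ with $7\nmid c$, and $g^{48}=39^6(I+42cg)$. This is not
  scalar, because $\bar g$ is not.
\end{proof}

\section{Origin of the ideas and use of AI}

Both theorems are due to Arango-Pi\~neros and Zureick-Brown \cite{AZB}, who
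credit Najman with the observation that the problem reduces to the Klein
quartic. That curve is $X(7)$, which suggested looking for a Frey curve. The
passage from rational points to the equations $F(x,y)=kw^7$ is due to Furio and
Lombardo \cite[Proposition 3.1]{FL}. From \cite{AZB} we have taken the
substitution $5-2t$, the contents of Lemma~\ref{lem:groups} (their Lemmas 2.4
and 6.1), the inertia argument in Proposition~\ref{prop:away}, the reduction of
$F_{\ns}$ to $F$, and the use of $48$th powers of Frobenius to exclude points.

The non-split half of Proposition~\ref{prop:seven} is known from
\cite[Lemma 2.11]{FL}; the direct proof above makes this note independent of
the results of that paper. The Newton polygon computation in it is standard
\cite[\S1]{Ser72}. For $p>7$, Bisatt, Furio and Lombardo \cite{BFL} use
$p$-adic Hodge theory to find a local obstruction on
$X_{\ns}^{\sharp}(p^2)$. We have not found the split half of
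Proposition~\ref{prop:seven} in the literature.

That a curve with the properties of $A$ cannot exist is also known. Mestre and
Oesterl\'e \cite{MO} proved that the minimal discriminant of a semistable
modular elliptic curve over $\Q$ is not an $m$th power for any $m>5$. The case
of a seventh power and a rational point of order $7$ is
\cite[Proposition 5.3]{Lu}. We use neither result. Steps 2--4 in the proof of
Proposition~\ref{prop:frey} follow Mazur's argument for splitting the torsion
module \cite[Chapter III, \S5]{Maz77b}. What we add here is the observation
that this argument solves the equations of Theorem~\ref{thm:equations}.

This note was written by the AI model Claude, without computer algebra. The
attributions to the classical literature, and the section numbers cited there,
are from memory.

\begin{thebibliography}{RSZB22}

\bibitem[AZB26]{AZB}
S.~Arango-Pi\~neros and D.~Zureick-Brown, \emph{$7$-adic Galois
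representations of elliptic curves over the rationals via Kummer descent},
arXiv:2610.06521 (2026).

\bibitem[BFL26]{BFL}
M.~Bisatt, L.~Furio and D.~Lombardo, \emph{Explicit $p$-adic Hodge theory for
elliptic curves and non-split Cartan images}, arXiv:2603.04021 (2026).

\bibitem[Elk99]{Elk}
N.~D. Elkies, \emph{The Klein quartic in number theory}, The eightfold way,
MSRI Publ. 35, Cambridge Univ. Press, 1999, 51--101.

\bibitem[FL26]{FL}
L.~Furio and D.~Lombardo, \emph{On $7$-adic Galois representations for elliptic
curves over $\Q$}, Proc. Lond. Math. Soc. (3) \textbf{133} (2026), e70193.

\bibitem[Kub76]{Kub}
D.~S. Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc.
London Math. Soc. (3) \textbf{33} (1976), 193--237.

\bibitem[Lig75]{Lig}
G.~Ligozat, \emph{Courbes modulaires de genre $1$}, M\'em. Soc. Math. France
\textbf{43} (1975).

\bibitem[Lu26]{Lu}
F.~Lu, \emph{Finiteness for \'etale fundamental groups of N\'eron models},
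arXiv:2607.00232 (2026).

\bibitem[Maz77a]{Maz77a}
B.~Mazur, \emph{Rational points on modular curves}, Modular functions of one
variable V, Lecture Notes in Math. 601, Springer, 1977, 107--148.

\bibitem[Maz77b]{Maz77b}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES
\textbf{47} (1977), 33--186.

\bibitem[MO89]{MO}
J.-F. Mestre and J.~Oesterl\'e, \emph{Courbes de Weil semi-stables de
discriminant une puissance $m$-i\`eme}, J. Reine Angew. Math. \textbf{400}
(1989), 173--184.

\bibitem[Ngu26]{Ngu}
Nguyen Xuan Tho, \emph{Complete classification of $7$-adic Galois images for
non-CM elliptic curves over $\Q$}, arXiv:2609.35460 (2026).

\bibitem[RSZB22]{RSZB}
J.~Rouse, A.~V. Sutherland and D.~Zureick-Brown, \emph{$\ell$-adic images of
Galois for elliptic curves over $\Q$}, with an appendix with J.~Voight, Forum
Math. Sigma \textbf{10} (2022), e62.

\bibitem[Sad12]{Sad}
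M.~Sadek, \emph{On elliptic curves whose conductor is a product of two prime
powers}, arXiv:1206.3715 (2012).

\bibitem[Ser72]{Ser72}
J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des
courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Ser79]{Ser79}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem[Sil94]{Sil}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves},
Graduate Texts in Math. 151, Springer, 1994.

\bibitem[Zyw15]{Zyw}
D.~Zywina, \emph{On the possible images of the mod $\ell$ representations
associated to elliptic curves over $\Q$}, arXiv:1508.07660 (2015).

\end{thebibliography}
\end{document}
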